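\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{mydef}[mytheo]{Definition}
\newtheorem{myrem}[mytheo]{Remark}
\newtheorem{mylem}[mytheo]{Lemma}
\newtheorem{mypropo}[mytheo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\textsf{P}}
\newcommand{\EE}{\textsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[NORMALITY OF DISCRETE RANDOM MATRICES]{THE ASYMPTOTIC PROBABILITY THAT AN INHOMOGENEOUS DISCRETE RANDOM MATRIX IS NORMAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=(a_{ij})$ be an $n\times n$ random matrix whose entries are independent, uniformly non-constant, and take values in a fixed finite set of real numbers. Suppose that $a_{ij}$ and $a_{ji}$ have the same law. We prove that $A$ is normal with probability $1+O(e^{-cn})$ times the probability that it is symmetric. For uniform random signs we show that the probability of normality equals
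$$2^{-n(n-1)/2}\left(1+2^{1-n}+(1/4+o(1))^{n}\right).$$
This answers the question of Deneanu and Vu asymptotically. The best earlier estimate, due to Young in 2026, left an undetermined factor $2^{O(n)}$. The proof uses a dichotomy resembling the least common denominator dichotomy used in large deviation estimates for the rank.
\end{abstract}

\maketitle

\section{Introduction}

A real $n\times n$ matrix $A$ is normal if $AA^{T}=A^{T}A$. Deneanu and Vu \cite{DV} asked how likely a random matrix is to have this property. For independent continuous entries and $n\ge2$ the probability is zero, so the question concerns discrete entries. Put $N=\binom n2$, and let $\nu_n$ be the probability that a matrix of independent Rademacher variables (uniform signs) is normal. Symmetric matrices are normal, so $\nu_n\ge 2^{-N}$. Deneanu and Vu proved that
\begin{align}
\nu_n\le 2^{-(0.302+o(1))n^{2}},\nonumber
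\end{align}
and conjectured that $0.302$ can be replaced by $1/2$. Ferber, Jain and Zhao \cite{FJZ} later raised the constant slightly. Recently, Young \cite{Young} proved the conjecture in the stronger form
\begin{align}\label{Eq_Young}
\nu_n=2^{-N+O(n)},
\end{align}
and obtained the same exponent for uniform $0$--$1$ matrices.

The estimate \eqref{Eq_Young} does not give the order of magnitude of $\nu_n$, and it does not describe a typical normal sign matrix. It allows the symmetric matrices to be an exponentially small part of the normal ones. It is also natural to ask what happens for other laws, and for entries whose laws vary across the matrix. We answer these questions for entries in an arbitrary finite set.

We first describe the model. Fix a set $\Sigma\subset\R$ of finite cardinality $q\ge2$ and a number $\gamma\in(0,1)$. Let $A=(a_{ij})$ have independent entries with values in $\Sigma$. Write $p_{ij}(x)=\PP(a_{ij}=x)$ and $\Vert p_{ij}\Vert_2^2=\sum_x p_{ij}(x)^2$. We assume that
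\begin{align}\label{Eq_condition}
\max_{x}p_{ij}(x)^{2}\le\gamma\Vert p_{ij}\Vert_2^{2}\qquad\text{for all } i,j.
\end{align}
This only says that the entries are uniformly non-constant. If all atoms are at most $b<1$, then \eqref{Eq_condition} holds with $\gamma=(1+(1-b)^2/q^2)^{-1}$. Conversely, \eqref{Eq_condition} implies that all atoms are at most $\gamma$, since $\Vert p_{ij}\Vert_2^2\le\max_xp_{ij}(x)$. Set
\begin{align}
W_n=\prod_{i\ne j}\Vert p_{ij}\Vert_2 .\nonumber
\end{align}
If $p_{ij}=p_{ji}$ for all $i,j$, then $W_n$ is the probability that $A$ is symmetric.

Call a matrix $M$ \emph{elementary} if $M=M^T$ or if $M+M^T$ is a multiple of the identity. Elementary matrices are normal. Our first theorem says that all other normal matrices are negligible.

\begin{mytheo}\label{Theo_main1}
Let $A$ be an $n\times n$ matrix with independent $\Sigma$-valued entries satisfying \eqref{Eq_condition}. For every $\eta>0$ and all $n\ge n_0(\Sigma,\gamma,\eta)$,
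$$\PP\left(A\text{ is normal and not elementary}\right)\le(\gamma+\eta)^{2n}\,W_n .$$
\end{mytheo}

The asymptotic probability of normality follows from this bound.

\begin{mytheo}\label{Theo_main2}
\begin{enumerate}
\item Let $A$ be as in Theorem \ref{Theo_main1}, and suppose that $p_{ij}=p_{ji}$ for all $i,j$. Then
$$1\le\frac{\PP(A\text{ is normal})}{\PP(A\text{ is symmetric})}\le1+C\gamma^{n},$$
where $C$ depends only on $\Sigma$ and $\gamma$.
\item For Rademacher entries,
$$\nu_n=2^{-N}\left(1+2^{1-n}+\left(\tfrac14+o(1)\right)^{n}\right).$$
\end{enumerate}
\end{mytheo}

\begin{myrem}
Part (1) applies to i.i.d.\ entries with any non-constant finitely supported law $p$, and gives the probability $(1+O(e^{-cn}))\Vert p\Vert_2^{2N}$. For example, a matrix of independent Bernoulli variables with fixed mean $\beta\in(0,1)$ is normal with probability $(1+O(e^{-cn}))(\beta^2+(1-\beta)^2)^{N}$. Laws with infinite support are not treated here.
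\end{myrem}

\begin{myrem}
The first two terms in part (2) count the symmetric matrices and the matrices $\pm I+K$ with $K$ skew-symmetric. The third term shows that the base $\gamma^2$ in Theorem \ref{Theo_main1} is optimal for signs.
\end{myrem}

The plan of the proof resembles that of Rudelson's large deviation inequality for the rank \cite{Rudelsonrank} and its inhomogeneous version by Dai, Song and Wang \cite{DSW}, which build on the least common denominators of \cite{RV,LTV}. In those papers, structured vectors (compressible, or with a small denominator) are few enough for a union bound. On a subspace without them, a Fourier estimate gains a factor that is exponential in the dimension.

We use a similar dichotomy twice. First, normality is a system of orthogonality relations between vectors formed from the rows and columns. We measure the denominators of these vectors relative to a lattice, which is updated whenever a vector with a large denominator appears. Only $o(n)$ updates are possible, and the vectors that remain can be counted. Here the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD} takes the place of the nets of \cite{Rudelsonrank,DSW}. This covers the normal matrices by $e^{o(n^2)}$ affine spaces, and reduces the problem to matrices that differ from an elementary one by a matrix of small rank. Second, we separate compressible from spread invariant subspaces, and prove that a difference of rank $r$ costs a factor $(\gamma+\eta)^{rn}$.

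Two further connections should be mentioned. Encoding a configuration by a small subset of it goes back to Kleitman and Winston \cite{KW}. Lemma \ref{Lem_orth} below is related to the theorem of Rao and Yehudayoff \cite{RY} on inner products of two large subsets of the cube, although we do not use their result.

Section 2 collects the tools. Section 3 proves the covering result. Theorems \ref{Theo_main1} and \ref{Theo_main2} are proved in Sections 4 and 5.

\section{Preliminaries}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $e_i$ for the coordinate vectors, and $\Vert\cdot\Vert_2$ for the Euclidean norm. For a set $E$ of vectors, $P_E$ is the orthogonal projection onto $\spn E$, and $E^\perp$ is the orthogonal complement of $\spn E$. The submatrix of $M$ with rows in $I$ and columns in $I'$ is $M_{I,I'}$. For $\sigma\in\{1,-1\}$, let
$$\mathcal S_\sigma=\{F\in\R^{n\times n}:F^T=\sigma F\}.$$
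The \emph{free entries} of $F\in\mathcal S_\sigma$ are the $F_{ij}$ with $i\le j$ if $\sigma=1$, and with $i<j$ if $\sigma=-1$. They are linear coordinates on $\mathcal S_\sigma$. Logarithms are natural.

\subsection{Small ball probability}
The first estimate is Odlyzko's observation \cite{Odlyzko}.

\begin{mylem}\label{Lem_Odl}
Let $\xi\in\R^m$ have independent coordinates with atoms at most $\gamma$. Then $\xi$ belongs to a given affine subspace of codimension $d$ with probability at most $\gamma^d$.
\end{mylem}
\begin{proof}
On such a subspace, some $d$ coordinates are functions of the others. Condition on the others.
\end{proof}

The next lemma is an inequality of Hal\'asz type \cite{Halasz}. We follow the H\"older argument of \cite{FJZ}, and use symmetrization as in \cite{LTV,DSW} to allow different laws.

\begin{mylem}\label{Lem_Hal}
Let $\ell$ be even, and let $I$ be the disjoint union of sets $I_1,\dots,I_\ell$ of size $\rho$. Let $u_j\in\R^r$, $j\in I$, be such that each family $(u_j)_{j\in I_s}$ is linearly independent. Let $\xi_j$, $j\in I$, be independent finitely supported real variables with atoms at most $\gamma$. Then for every $w\in\R^r$,
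$$\PP\Big(\sum_{j\in I}\xi_ju_j=w\Big)\le\big((1-\gamma)\ell\big)^{-\rho/2}.$$
\end{mylem}
\begin{proof}
Let $\mathfrak M(g)$ be the limit of the averages of $g$ over the cubes $[-T,T]^r$ as $T\to\infty$. For a trigonometric polynomial this is the constant coefficient. Let $\phi_j(t)=\EE e^{\mathrm it\xi_j}$. By H\"older's inequality on each cube, the probability in question equals
$$\mathfrak M\Big(e^{-\mathrm i\langle\theta,w\rangle}\prod_{j\in I}\phi_j(\langle\theta,u_j\rangle)\Big)\le\prod_{s=1}^{\ell}\mathfrak M\Big(\prod_{j\in I_s}|\phi_j(\langle\theta,u_j\rangle)|^{\ell}\Big)^{1/\ell}.$$
Let $\bar\xi_j$ be the difference of two independent copies of $\xi_j$. Then $|\phi_j|^\ell$ is the characteristic function of a sum $\zeta_j$ of $\ell/2$ independent copies of $\bar\xi_j$. Taking the $\zeta_j$ independent, the $s$-th mean value is
$$\PP\Big(\sum_{j\in I_s}\zeta_ju_j=0\Big)=\prod_{j\in I_s}\PP(\zeta_j=0).$$
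Put $a=(1-\gamma)\ell$. We have $|\phi_j(t)|^2\le\exp(-\EE(1-\cos t\bar\xi_j))$ and $\PP(\bar\xi_j\ne0)\ge1-\gamma$. Hence Jensen's inequality gives
$$|\phi_j(t)|^\ell\le\EE\Big[\exp\Big(-\frac a2(1-\cos t\bar\xi_j)\Big)\,\Big|\,\bar\xi_j\ne0\Big].$$
Take mean values in $t$, and use $1-\cos s\ge2s^2/\pi^2$ on $[-\pi,\pi]$. This yields
$$\PP(\zeta_j=0)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-as^2/\pi^2}\,\mathrm ds\le a^{-1/2},$$
and the lemma follows.
\end{proof}

\subsection{Linear spaces of normal matrices}
For an orthogonal $n\times n$ matrix $Q$, define
$$\mathcal D_Q=\{D\in\R^{n\times n}:D=QD^T\}.$$
Thus $\mathcal D_{\sigma I}=\mathcal S_\sigma$. To estimate the probability of a translate of $\mathcal D_Q$, we expose one row and one column at a time, as in \cite{DV}.

\begin{mylem}\label{Lem_space}
Let $A$ be as in Theorem \ref{Theo_main1}. For every orthogonal $Q$ and every $M_0\in\R^{n\times n}$,
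$$\PP(A\in M_0+\mathcal D_Q)\le\gamma^{N-\dim\mathcal D_Q}\,W_n.$$
\end{mylem}
\begin{proof}
Let $\mathcal D_k$ consist of those $D\in\mathcal D_Q$ which vanish on the diagonal and on all rows and columns of index less than $k$. Let $V_k\subset\R^{n-k}\times\R^{n-k}$ be the image of $\mathcal D_k$ under the map
$$D\mapsto\big((D_{kj})_{j>k},(D_{jk})_{j>k}\big).$$
The kernel of this map is $\mathcal D_{k+1}$, so $\sum_{k<n}\dim V_k=\dim\mathcal D_1\le\dim\mathcal D_Q$. Since $De_k=QD^Te_k$, we have $\Vert x\Vert_2=\Vert y\Vert_2$ for all $(x,y)\in V_k$. Therefore every translate of $V_k$ is the graph of a bijection $\varphi:H_1\to H_2$ between affine subspaces of $\R^{n-k}$ of dimension $\dim V_k$.

Put $X=(a_{kj})_{j>k}$ and $Y=(a_{jk})_{j>k}$. By the Cauchy--Schwarz inequality, $(X,Y)$ lies in this translate with probability
$$\sum_{x\in H_1}\PP(X=x)\PP(Y=\varphi(x))\le\Big(\sum_{x\in H_1}\PP(X=x)^2\Big)^{1/2}\Big(\sum_{y\in H_2}\PP(Y=y)^2\Big)^{1/2}.$$
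By \eqref{Eq_condition}, the probability measures $p_{ij}^2/\Vert p_{ij}\Vert_2^2$ have atoms at most $\gamma$. Applying Lemma \ref{Lem_Odl} to their products, we bound the last expression by
\begin{align}\label{Eq_cross}
\gamma^{n-k-\dim V_k}\prod_{j>k}\Vert p_{kj}\Vert_2\Vert p_{jk}\Vert_2.
\end{align}
Now reveal the diagonal of $A$, and then the pairs $(X,Y)$ for $k=1,\dots,n-1$. Two elements of $M_0+\mathcal D_Q$ that agree on the entries revealed before step $k$ differ by an element of $\mathcal D_k$. So the event forces the $k$-th pair into a translate of $V_k$ determined by those entries. Multiplying the bounds \eqref{Eq_cross} completes the proof.
\end{proof}

We need the following dimension count twice.

\begin{mylem}\label{Lem_comm}
Let $Z$ be a real normal $k\times k$ matrix with no real eigenvalue. The real symmetric matrices commuting with $Z$ form a space of dimension at most $k^2/4$. The same holds for the skew-symmetric ones.
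\end{mylem}
\begin{proof}
Let $H\subset\mathbb C^k$ be the sum of the eigenspaces of $Z$ for the eigenvalues in the upper half-plane. Then $\mathbb C^k=H\oplus\overline H$. A real matrix commuting with $Z$ preserves $H$ and is determined by its restriction to $H$. This restriction is Hermitian in the first case and skew-Hermitian in the second, and $\dim_{\mathbb C}H=k/2$.
\end{proof}

\begin{mylem}\label{Lem_dim}
Let $\delta\in(0,1/2]$ and let $Q$ be orthogonal. Then at least one of the following holds:
\begin{enumerate}
\item $\dim\mathcal D_Q\le N+n-\delta n^2/2$;
\item for some $\sigma\in\{1,-1\}$, the space $\{D-\sigma D^T:D\in\mathcal D_Q\}$ has dimension at most $\delta^2n^2$.
\end{enumerate}
\end{mylem}
\begin{proof}
Put $E_\sigma=\ker(Q-\sigma I)$, and let $E_0=(E_1+E_{-1})^\perp$, which is the range of $Q^2-I$. Denote their dimensions by $k_1,k_{-1},k_0$. If $D\in\mathcal D_Q$, then $D^T=DQ^T$, and so $D=QDQ^T$. Thus $D$ commutes with $Q$ and preserves the three subspaces.

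On $E_\sigma$ we have $D=\sigma D^T$. On $E_0$ the operator $I-Q^T$ is invertible. Hence the restriction of $D$ to $E_0$ is determined by that of $D-D^T=(I-Q^T)D$, which is skew-symmetric and commutes with $Q$. By Lemma \ref{Lem_comm},
$$\dim\mathcal D_Q\le\frac{k_1(k_1+1)}2+\frac{k_{-1}(k_{-1}-1)}2+\frac{k_0^2}4\le\frac n2\max\Big(k_1,k_{-1},\frac n2\Big)+\frac n2.$$
If $k_1,k_{-1}\le(1-\delta)n$, this gives (1). Otherwise $k:=n-k_\sigma<\delta n$ for some $\sigma$. The matrices $D-\sigma D^T$ belong to $\mathcal S_{-\sigma}$ and vanish on $E_\sigma$. They therefore form a space of dimension at most $k(k+1)/2\le k^2$, which gives (2).
\end{proof}

\subsection{Lattices}
A lattice is a discrete subgroup $L$ of $\R^m$, of any rank. Its determinant is its covolume in $\spn L$, and $\det\{0\}=1$. The dual lattice $L^*$ consists of the vectors in $\spn L$ having integer inner product with every element of $L$. A sublattice $L'\subset L$ is \emph{primitive} if $L'=L\cap\spn L'$. In that case $L/L':=P_{(L')^\perp}L$ is a lattice, and
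\begin{align}\label{Eq_lattice}
\det L=\det L'\cdot\det(L/L'),\qquad(L/L')^*=L^*\cap(L')^\perp .
\end{align}
Also $\det L^*=1/\det L$, and every primitive sublattice of $L^*$ is of the form $(L/L')^*$. Sublattices of $\Z^m$ have determinant at least $1$, and only finitely many have determinant below a given bound.

We say that a lattice is \emph{sparse} if all its sublattices have determinant at least $1$. The following is \cite[Theorem 1.2]{RSD}.

\begin{mytheo}[Regev and Stephens-Davidowitz]\label{Theo_RM}
Let $L\subset\R^m$ be a sparse lattice and $t=10(\log m+2)$. Then $\sum_{v\in L}e^{-\pi t^2\Vert v\Vert_2^2}\le3/2$. In particular, for every $R>0$,
$$|\{v\in L:\Vert v\Vert_2\le R\}|\le\tfrac32\,e^{\pi t^2R^2}.$$
\end{mytheo}

\subsection{The number of matrices of small rank}
\begin{mylem}\label{Lem_count}
Consider matrices of a fixed shape, with at most $n$ rows and columns, in which each entry belongs to a prescribed set of size at most $q^2$. For every integer $\rho\ge0$, at most $e^{C_0\rho n}$ of them have rank at most $\rho$, where $C_0=C_0(q)$.
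\end{mylem}
\begin{proof}
A matrix of rank $j$ is determined by $j$ rows and $j$ columns that meet in a non-singular submatrix. So the number is at most $\sum_{j\le\rho}(n^2q^{4n})^j\le(1+n^2q^{4n})^\rho$.
\end{proof}

\section{Covering the normal matrices}

The spaces $\mathcal D_Q$ supply large families of normal matrices. The main result of this section says that a small number of their translates contain all normal matrices with entries in $\Sigma$.

\begin{mypropo}\label{Propo_1}
For $n\ge n_0(\Sigma)$, the normal matrices in $\Sigma^{n\times n}$ are covered by at most
$$\exp\left(C_{\ref{Propo_1}}\frac{n^2\log\log n}{\log n}\right)$$
sets of the form $M_0+\mathcal D_Q$ with $Q$ orthogonal. Here $C_{\ref{Propo_1}}$ depends only on $\Sigma$.
\end{mypropo}

The proof has three parts. We first attach a dense sublattice to each lattice. We then count the vectors with a small denominator relative to it. Finally, we choose the lattice so that all the relevant vectors have small denominators.

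Throughout this section $B$ is a fixed positive integer and $m$ is large in terms of $B$. We set
$$\mathcal B=\Z^m\cap[-B,B]^m,\qquad R=B\sqrt m,\qquad\tau=(\log m)^2,\qquad K=m^{1/4}.$$

\subsection{Dense sublattices}
For a lattice $L$, put
$$\Psi(L)=\rank L\cdot\log\tau-\log\det L.$$
By \eqref{Eq_lattice}, $\Psi(L)=\Psi(L')+\Psi(L/L')$ whenever $L'$ is primitive in $L$.

For a lattice $\Lambda\subset\Z^m$, let $\Lambda^\circ$ be a sublattice of $\Lambda$ that maximizes $\Psi$ and has the least rank among the maximizers. It exists because only finitely many sublattices satisfy $\Psi\ge0=\Psi(\{0\})$. It is primitive in $\Lambda$, since passing to a larger lattice of the same rank increases $\Psi$. The lattice $\Lambda^\circ$ is a term of the canonical filtration of Stuhler and Grayson \cite{Stuhler,Grayson}. We verify the properties that we need.

\begin{mylem}\label{Lem_dense}
Let $\Lambda\subset\Z^m$ be a lattice and $L=\Lambda^\circ$. Then:
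\begin{enumerate}
\item $\tau^{-1}(\Lambda/L)$ is sparse;
\item $\tau L^*$ is sparse;
\item $\Lambda_1^\circ\subset L$ for every sublattice $\Lambda_1\subset\Lambda$.
\end{enumerate}
\end{mylem}
\begin{proof}
(1) Let $\Gamma$ be a sublattice of $\Lambda/L$. Its preimage in $\Lambda$ has $\Psi$-value $\Psi(L)+\Psi(\Gamma)$. By maximality $\Psi(\Gamma)\le0$, that is, $\det(\tau^{-1}\Gamma)\ge1$.

(2) It suffices to consider primitive sublattices $\Gamma=(L/L')^*$ of $L^*$. For these,
\begin{align}\label{Eq_dual}
\log\det(\tau\Gamma)=\Psi(L/L')=\Psi(L)-\Psi(L')\ge0.
\end{align}

(3) Put $L_1=\Lambda_1^\circ$. Since $L$ is primitive in $\Lambda$, we have $L_1\cap L=L_1\cap\spn L$, which is primitive in $L_1$. The projection $P_{L^\perp}$ maps $L_1/(L_1\cap L)$ bijectively onto a sublattice $\Gamma$ of $\Lambda/L$. It is a contraction, so it does not increase the determinant. By (1),
$$\Psi(L_1)-\Psi(L_1\cap L)=\Psi\big(L_1/(L_1\cap L)\big)\le\Psi(\Gamma)\le0.$$
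Hence $L_1\cap L$ also maximizes $\Psi$ in $\Lambda_1$. By minimality it has the same rank as $L_1$. Being primitive in $L_1$, it equals $L_1$.
\end{proof}

\subsection{Vectors with small denominators}
\begin{mydef}
Let $L=\Lambda^\circ$ for a lattice $\Lambda\subset\Z^m$. A vector of $L^*$ has a \emph{small denominator} if it belongs to a sublattice $\Gamma\subset L^*$ with
$$\rank\Gamma\le\log K\qquad\text{and}\qquad\det(\tau\Gamma)\le K.$$
\end{mydef}

To explain the name, take $L=\Z^m$ and a non-zero $y\in\Z^m$. The determinant of the lattice $\Z^m\cap\R y$ is the least $\theta>0$ with $\theta y/\Vert y\Vert_2\in\Z^m$. This is the exact least common denominator of the direction of $y$. The definition allows other lattices $L$, and sublattices of logarithmic rank.

\begin{mylem}\label{Lem_net}
Let $\Lambda\subset\Z^m$ be a lattice and $L=\Lambda^\circ$. Each of the sets
\begin{align*}
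\mathcal X(\Lambda)&=\{v\in\Lambda/L:\Vert v\Vert_2\le R\},\\
\mathcal Y(\Lambda)&=\{v\in L^*:\Vert v\Vert_2\le R,\ v\text{ has a small denominator}\}
\end{align*}
has at most $\exp(m/\log m)$ elements.
\end{mylem}
\begin{proof}
By Lemma \ref{Lem_dense}(1) and Theorem \ref{Theo_RM},
$$|\mathcal X(\Lambda)|\le\tfrac32\exp(\pi t^2R^2/\tau^2)=\exp\big(O(B^2m/\log^2m)\big).$$

For the second set, let $\Delta=\tau\Gamma\subset\tau L^*$ have rank $d\le\log K$ and determinant at most $K$. It is sparse by Lemma \ref{Lem_dense}(2). We claim that $\Delta$ has a basis of vectors of norm at most $dK$.

Choose the basis $b_1,\dots,b_d$ by Korkine--Zolotarev reduction. That is, let $\Delta_{i-1}$ be generated by $b_1,\dots,b_{i-1}$, let $b_i^*$ be a shortest non-zero vector of $\Delta/\Delta_{i-1}$, and choose a lift
$$b_i=b_i^*+\sum_{j<i}\mu_{ij}b_j^*\in\Delta,\qquad|\mu_{ij}|\le\tfrac12.$$
Since $\det\Delta_{i-1}\ge1$, we have $\det(\Delta/\Delta_{i-1})\le K$. Minkowski's first theorem gives $\Vert b_i^*\Vert_2\le\sqrt d\,K$. The $b_j^*$ are orthogonal, so $\Vert b_i\Vert_2\le dK$, as claimed.

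By Theorem \ref{Theo_RM}, the lattice $\tau L^*$ contains at most $\exp(O(\sqrt m\log^4m))$ vectors of norm at most $K\log K$. So there are at most $\exp(O(\sqrt m\log^5m))$ choices for $\Delta$. Distinct points of $\Delta$ are at distance at least $1$. By comparing volumes, at most $(2\tau R+1)^d=\exp(O(\log^2m))$ of them have norm at most $\tau R$. Multiplying these two bounds completes the proof.
\end{proof}

\subsection{The proof of Proposition \ref{Propo_1}}
For a finite set $S\subset\Z^m$, write $\Lambda_S=\Z^m\cap S^\perp$ and $L_S=\Lambda_S^\circ$. Both lattices are primitive in $\Z^m$.

\begin{mylem}\label{Lem_orth}
Let $X,Y\subset\mathcal B$ satisfy $\langle x,y\rangle=0$ for all $x\in X$ and $y\in Y$. Then there is $S\subset Y$ with $|S|\le m(1+\log\tau)/\log K$ such that
$$P_{L_S^\perp}X\subset\mathcal X(\Lambda_S)\qquad\text{and}\qquad P_{L_S}Y\subset\mathcal Y(\Lambda_S).$$
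\end{mylem}
\begin{proof}
Define $\Omega(S)=\Psi(L_S)+\rank L_S$. Then $0\le\Omega(S)\le m(1+\log\tau)$. Choose $S\subset Y$ to minimize $\Omega(S)+|S|\log K$. Comparison with the empty set gives the bound on $|S|$. The first inclusion holds because $X\subset\Lambda_S$ and all elements of $X$ have norm at most $R$.

Let $y\in Y$, and put $L=L_S$ and $L'=L_{S\cup\{y\}}$. By Lemma \ref{Lem_dense}(3), $L'$ is contained in $L$, and it is primitive there. Let
$$\Gamma=L^*\cap(L')^\perp=(L/L')^*,\qquad d=\rank\Gamma=\rank L-\rank L'.$$
For $v\in L$, the number $\langle P_Ly,v\rangle=\langle y,v\rangle$ is an integer, and it is zero if $v\in L'$. Hence $P_Ly\in\Gamma$. By \eqref{Eq_dual} and the choice of $S$,
$$\log\det(\tau\Gamma)+d=\Omega(S)-\Omega(S\cup\{y\})\le\log K.$$
Both terms on the left are non-negative. Thus $P_Ly$ has a small denominator, and its norm is at most $R$.
\end{proof}

\begin{proof}[\textsf{Proof of Proposition \ref{Propo_1}}]
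Let $J=\mathrm{diag}(I_n,-I_n)$. For $M\in\R^{n\times n}$, put $z_i(M)=(M^Te_i,Me_i)\in\R^{2n}$. Then
\begin{align}\label{Eq_normal}
\langle z_i(M),Jz_j(M)\rangle=(MM^T-M^TM)_{ij}.
\end{align}

We first pass to integer vectors. Let $G_1$ be the additive group generated by $\Sigma$, and $G_2$ the one generated by the products of two elements of $\Sigma$. Both are free abelian groups of finite positive rank. Put $m=2n\rank G_1$. A fixed basis of $G_1$, used in each coordinate, gives an isomorphism $\iota:\Z^m\to G_1^{2n}\subset\R^{2n}$. Fix also a basis $\omega_1,\dots,\omega_k$ of $G_2$.

For $M\in\Sigma^{n\times n}$, define $x_i,y_{j,c}\in\Z^m$ by
\begin{align}\label{Eq_xy}
\iota(x_i)=z_i(M),\qquad\langle\iota(x),Jz_j(M)\rangle=\sum_{c=1}^k\langle x,y_{j,c}\rangle\,\omega_c\quad\text{for all }x\in\Z^m.
\end{align}
The second definition makes sense because its left side is a homomorphism from $\Z^m$ to $G_2$. Each coordinate of $x_i$ or $y_{j,c}$ is determined by its position and by one entry of $M$, through one of finitely many maps depending only on $\Sigma$. So these vectors lie in $\mathcal B$ for some $B=B(\Sigma)$.

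If $M$ is normal, then \eqref{Eq_normal} and \eqref{Eq_xy} give $\langle x_i,y_{j,c}\rangle=0$ for all $i,j,c$. Apply Lemma \ref{Lem_orth} to $X=\{x_i\}$ and $Y=\{y_{j,c}\}$, and give $M$ the label
$$\Big(S,\ \big(P_{L_S^\perp}x_i\big)_{i\in[n]},\ \big(P_{L_S}y_{j,c}\big)_{j\in[n],\,c\in[k]}\Big).$$
The set $S\subset\mathcal B$ has $O(m\log\log m/\log m)$ elements, so it can be chosen in $\exp(O(m^2\log\log m/\log m))$ ways. Given $S$, Lemma \ref{Lem_net} leaves at most $\exp((k+1)nm/\log m)$ choices for the rest of the label. Thus the number of labels is at most the bound in the proposition.

Fix a label, and put $L=L_S$ and $U=\spn\iota(L)\subset\R^{2n}$. Let $M$ and $M'$ have this label, and put $D=M-M'$. Primes denote the vectors attached to $M'$. We have $x_i-x_i'\in\Z^m\cap\spn L=L$, so $z_i(D)\in U$. We also have $\langle v,y_{j,c}\rangle=\langle v,y'_{j,c}\rangle$ for all $v\in L$, so \eqref{Eq_xy} shows that $Jz_j(D)\perp U$. Therefore every $z_i(D)$ belongs to
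$$V=\{z\in U:Jz\perp U\},$$
a subspace that depends only on the label.

For $z=(u,v)\in V$ we have $\Vert u\Vert_2^2-\Vert v\Vert_2^2=\langle z,Jz\rangle=0$. Hence $V$ is the graph of a linear isometry from a subspace of $\R^n$ into $\R^n$. Extend this isometry to an orthogonal matrix $Q$. Then $De_i=QD^Te_i$ for all $i$, which means that $D\in\mathcal D_Q$. So all matrices with the given label lie in one translate of $\mathcal D_Q$.
\end{proof}

\section{The proof of Theorem \ref{Theo_main1}}

For $\sigma\in\{1,-1\}$, put
$$T_\sigma=A-\sigma A^T\in\mathcal S_{-\sigma},\qquad F_\sigma=A+\sigma A^T\in\mathcal S_\sigma.$$
Since $T_\sigma F_\sigma-F_\sigma T_\sigma=2\sigma(AA^T-A^TA)$, the matrix $A$ is normal exactly when $T_\sigma$ and $F_\sigma$ commute.

Define the \emph{defect} of a real matrix $T$ to be $\min_{\lambda\in\R}\rank(T-\lambda I)$, and let $r_\sigma$ be the defect of $T_\sigma$. Then $A$ is elementary exactly when $r_1=0$ or $r_{-1}=0$. A skew-symmetric matrix has no non-zero real eigenvalue, so $r_1=\rank(A-A^T)$. In particular $r_1$ is even.

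We first show how to fix $T_\sigma$ while keeping enough randomness in $F_\sigma$. Set $w_1=1$ and $w_{-1}=\gamma^n$.

\begin{mylem}\label{Lem_compare}
Let $\sigma\in\{1,-1\}$ and $T\in\mathcal S_{-\sigma}$. There is a random matrix $F\in\mathcal S_\sigma$, whose free entries are independent, finitely supported and have atoms at most $\gamma$, such that
$$\PP(A\text{ is normal and }T_\sigma=T)\le w_\sigma W_n\,\PP(FT=TF).$$
\end{mylem}
\begin{proof}
For $i<j$, define a measure on $\R$ by
$$\mu_{ij}(f)=\frac{\PP(a_{ij}-\sigma a_{ji}=T_{ij},\ a_{ij}+\sigma a_{ji}=f)}{\Vert p_{ij}\Vert_2\Vert p_{ji}\Vert_2}.$$
Its total mass is at most $1$ by the Cauchy--Schwarz inequality. The two equations determine $a_{ij}$ and $a_{ji}$, so its atoms are at most $\gamma$ by \eqref{Eq_condition}. Spread the missing mass over finitely many new points, with at most $\gamma$ on each, and let $F_{ij}$ have the resulting law.

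If $\sigma=1$, let $F_{ii}$ have the law of $2a_{ii}$. If $\sigma=-1$, the event $T_\sigma=T$ prescribes the diagonal of $A$, which costs a factor at most $\gamma^n$. In both cases, independence gives
$$\PP(T_\sigma=T,\ F_\sigma=F_0)\le w_\sigma W_n\,\PP(F=F_0)$$
for every $F_0\in\mathcal S_\sigma$. Now sum over the $F_0$ that commute with $T$.
\end{proof}

Next, we use Proposition \ref{Propo_1} to handle the matrices for which both defects are large.

\begin{mylem}\label{Lem_large}
For every $\varepsilon\in(0,1)$ there is $c=c(q,\gamma,\varepsilon)>0$ such that, for $n\ge n_0(\Sigma,\gamma,\varepsilon)$,
$$\PP(A\text{ is normal},\ r_1>\varepsilon n,\ r_{-1}>\varepsilon n)\le e^{-cn^2}W_n.$$
\end{mylem}
\begin{proof}
Let $T\in\mathcal S_{-\sigma}$ have defect $r>\varepsilon n$. We claim that the matrices commuting with $T$ form a subspace of $\mathcal S_\sigma$ of codimension at least $\varepsilon n^2/4$.

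If $\sigma=-1$, then $T$ is symmetric, and the multiplicities $m_i$ of its eigenvalues are less than $(1-\varepsilon)n$. The subspace has dimension $\sum_im_i(m_i-1)/2\le N-\varepsilon n^2/2$.

If $\sigma=1$, then $T$ is skew-symmetric of rank $r$. A matrix commuting with $T$ preserves the kernel and the range of $T$. By Lemma \ref{Lem_comm} on the range, the subspace has dimension at most $(n-r)(n-r+1)/2+r^2/4$. Its codimension is therefore at least $r(n-r)+r^2/4\ge rn/4$. This proves the claim.

Lemmas \ref{Lem_compare} and \ref{Lem_Odl} now give
\begin{align}\label{Eq_fixedT}
\PP(A\text{ is normal and }T_\sigma=T)\le\gamma^{\varepsilon n^2/4}W_n.
\end{align}

Choose $\delta\in(0,1/2]$ with $q^{2\delta^2}\le\gamma^{-\varepsilon/8}$. Consider one of the sets $M_0+\mathcal D_Q$ in Proposition \ref{Propo_1}, and apply Lemma \ref{Lem_dim}. In case (1), Lemma \ref{Lem_space} shows that $A$ belongs to this set with probability at most $\gamma^{\delta n^2/2-n}W_n$.

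In case (2), for some $\sigma$, the condition $A\in M_0+\mathcal D_Q$ confines $T_\sigma$ to an affine space of dimension at most $\delta^2n^2$. On that space a matrix is determined by a fixed set of at most $\delta^2n^2$ entries, and each entry of $T_\sigma$ takes at most $q^2$ values. So $T_\sigma$ has at most $q^{2\delta^2n^2}$ possible values. By \eqref{Eq_fixedT}, the part of our event on which $A\in M_0+\mathcal D_Q$ has probability at most $\gamma^{\varepsilon n^2/8}W_n$.

Summing over the $e^{o(n^2)}$ sets of the cover completes the proof.
\end{proof}

It remains to treat small defects. The following large deviation estimate determines the error term in Theorem \ref{Theo_main1}.

\begin{mylem}\label{Lem_small}
For every $\eta>0$ there is $\varepsilon=\varepsilon(q,\gamma,\eta)\in(0,1)$ such that, for $n\ge n_0(q,\gamma,\eta)$, $\sigma\in\{1,-1\}$ and $1\le r\le\varepsilon n$,
$$\PP(A\text{ is normal and }r_\sigma=r)\le(\gamma+\eta)^{rn}\,w_\sigma W_n.$$
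\end{mylem}
\begin{proof}
Enlarge the constant $C_0$ of Lemma \ref{Lem_count} so that $(r+1)q^{2(r+1)^2}\le e^{C_0r^2}$ for all $r\ge1$. Choose, in this order, $\alpha\in(0,1)$, an even integer $\ell$, and $\varepsilon>0$ such that
\begin{gather}
\gamma e^{2C_0\alpha}\le\gamma+\eta/2,\qquad e^{2C_0}\big((1-\gamma)\ell\big)^{-\alpha/4}\le\gamma,\label{Eq_par1}\\
(\ell+1)\varepsilon\le1/2,\qquad\varepsilon\big(C_0+2\ell^2\log q+\log(1/\gamma)\big)\le C_0\alpha/2.\label{Eq_par2}
\end{gather}
Note that \eqref{Eq_par1} forces $(1-\gamma)\ell>1$. Take $n$ so large that $\ell\log(n+1)\le C_0\alpha n/2$.

Let $\mathcal T$ be the set of possible values of $T_\sigma$ with defect $r$. Write each $T\in\mathcal T$ as $T=\lambda I+H$ with $\rank H=r$, where $\lambda=0$ if $\sigma=1$. Then $H\in\mathcal S_{-\sigma}$. The number $\lambda$ is an eigenvalue of the leading $(r+1)\times(r+1)$ block of $T$, so it takes at most $e^{C_0r^2}$ values. Given $\lambda$, each entry of $H$ takes at most $q^2$ values. By Lemma \ref{Lem_count},
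\begin{align}\label{Eq_allT}
|\mathcal T|\le e^{2C_0rn}.
\end{align}

Let $E$ be the range of $H$, and let $F$ be the random matrix that Lemma \ref{Lem_compare} associates with $T$. If $F$ commutes with $T$, then $FE\subset E$. So it suffices to prove that
\begin{align}\label{Eq_goal}
\sum_{T\in\mathcal T}\PP(FE\subset E)\le(\gamma+\eta)^{rn}.
\end{align}
Put $\rho=\lceil\alpha r\rceil$, so that $1\le\rho\le r$. Call $T$ \emph{spread} if there are $\ell$ disjoint sets $I_1,\dots,I_\ell\subset[n]$, each of which indexes $\rho$ linearly independent rows of $H$. Otherwise call $T$ \emph{compressible}.

\smallskip
\emph{The compressible case.} Take a maximal family of disjoint sets that index $\rho$ linearly independent rows each, and let $I$ be its union. Then $|I|\le\ell r$, and
$$\rank H_{I^c,[n]}\le\rho-1<\alpha r.$$
Since $H^T=-\sigma H$, the matrix $T$ is determined by $\lambda$, $I$, $H_{I,I}$ and $H_{I^c,[n]}$. By Lemma \ref{Lem_count}, the number of compressible $T$ is at most
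$$e^{C_0r^2}\,(n+1)^{\ell r}\,q^{2\ell^2r^2}\,e^{C_0\alpha rn}.$$

In an orthonormal basis adapted to $E\oplus E^\perp$, the condition $FE\subset E$ says that the off-diagonal block of $F$ vanishes. It thus defines a subspace of $\mathcal S_\sigma$ of codimension $r(n-r)$. By Lemma \ref{Lem_Odl}, it holds with probability at most $\gamma^{r(n-r)}$. Using \eqref{Eq_par2} and then \eqref{Eq_par1}, we see that the compressible $T$ contribute at most
$$\big(\gamma e^{2C_0\alpha}\big)^{rn}\le(\gamma+\eta/2)^{rn}$$
to the sum in \eqref{Eq_goal}.

\smallskip
\emph{The spread case.} Let $V$ be an $n\times r$ matrix whose columns form a basis of $E$, and denote its rows by $u_1,\dots,u_n$. The rows of $V$ satisfy the same linear relations as the rows of $H$. So each family $(u_j)_{j\in I_s}$ is linearly independent.

Put $I=I_1\cup\dots\cup I_\ell$. Choose $I_0\subset I^c$ with $|I_0|\le r$ such that $(u_a)_{a\in I_0}$ spans the same space as $(u_i)_{i\in I^c}$. Let $O=I^c\setminus I_0$. Then $|O|\ge n-(\ell+1)r\ge n/2$. For $i\in O$, write $u_i=\sum_{a\in I_0}c_{ia}u_a$.

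If $FE\subset E$, then $FV=VZ$ for some $r\times r$ matrix $Z$. The rows of $FV$ then satisfy every linear relation among the rows of $V$, so
\begin{align}\label{Eq_rows}
\sum_{j=1}^nF_{ij}u_j=\sum_{a\in I_0}c_{ia}\sum_{j=1}^nF_{aj}u_j\qquad\text{for all }i\in O.
\end{align}
Condition on all entries of $F$ outside the blocks $F_{O,I}$ and $F_{I,O}$. This fixes the rows of $F$ indexed by $I_0$, and the entries of $F_{O,I}$ remain independent. Equation \eqref{Eq_rows} now prescribes the value of $\sum_{j\in I}F_{ij}u_j$ for each $i\in O$. These sums are independent, so Lemma \ref{Lem_Hal} gives
$$\PP(FE\subset E)\le\big((1-\gamma)\ell\big)^{-\rho|O|/2}\le\big((1-\gamma)\ell\big)^{-\alpha rn/4}.$$
By \eqref{Eq_allT} and \eqref{Eq_par1}, the spread $T$ contribute at most $\gamma^{rn}$.

\smallskip
The two cases together give at most $2(\gamma+\eta/2)^{rn}$. This proves \eqref{Eq_goal} for large $n$.
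\end{proof}

\begin{proof}[\textsf{Proof of Theorem \ref{Theo_main1}}]
We may assume that $\gamma+\eta<1$. Put $\gamma'=\gamma+\eta/2$, and let $\varepsilon$ be given by Lemma \ref{Lem_small} for $\eta/2$. If $A$ is not elementary, then $r_1\ge2$ and $r_{-1}\ge1$. By Lemmas \ref{Lem_large} and \ref{Lem_small}, for large $n$,
\begin{align*}
\frac{\PP(A\text{ is normal and not elementary})}{W_n}
&\le e^{-cn^2}+\sum_{r\ge2}(\gamma')^{rn}+\gamma^n\sum_{r\ge1}(\gamma')^{rn}\\
&\le e^{-cn^2}+4(\gamma')^{2n}\le(\gamma+\eta)^{2n}.\qedhere
\end{align*}
\end{proof}

\section{The proof of Theorem \ref{Theo_main2}}

\begin{proof}[\textsf{Proof of Theorem \ref{Theo_main2}}]
(1) Here $W_n=\PP(A\text{ is symmetric})$, and the lower bound is clear. By the Cauchy--Schwarz inequality, $\PP(a_{ij}=-a_{ji})\le\Vert p_{ij}\Vert_2\Vert p_{ji}\Vert_2$ for $i\ne j$. The diagonal entries are all equal with probability at most $\gamma^{n-1}$. Hence
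$$\PP(A+A^T\text{ is a multiple of }I)\le\gamma^{n-1}W_n.$$
Theorem \ref{Theo_main1} with $\eta=\sqrt\gamma-\gamma$ bounds the probability of the non-elementary normal matrices by $\gamma^nW_n$. This proves (1) for large $n$. Since $W_n\ge q^{-N}$, the remaining values of $n$ are covered by enlarging $C$.

(2) For signs we can take $\gamma=1/2$, and $W_n=2^{-N}$. There are $2^{N+n}$ symmetric sign matrices, and $2^{N+1}$ sign matrices $M$ for which $M+M^T$ is a multiple of $I$. These two classes are disjoint for $n\ge2$. Since $n^2=2N+n$,
$$\nu_n=2^{-N}(1+2^{1-n})+\PP(A\text{ is normal and not elementary}).$$
By Theorem \ref{Theo_main1}, the last term is at most $(1/4+o(1))^n2^{-N}$.

For the matching lower bound, let $n\ge4$ and put
$$Z=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},\qquad M=\begin{pmatrix}I_3+Z&\mathbf 1u^T\\u\mathbf 1^T&M_1\end{pmatrix}.$$
Here $\mathbf 1=(1,1,1)^T$, $u\in\{\pm1\}^{n-3}$, and $M_1$ is any symmetric sign matrix of order $n-3$. The skew-symmetric part of $M$ is $\mathrm{diag}(Z,0)$. Since $Z\mathbf 1=0$ and $\mathbf 1^TZ=0$, it commutes with the symmetric part. Thus $M$ is a normal sign matrix, and it is not elementary. There are
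$$2^{n-3}\cdot2^{(n-3)(n-2)/2}=2^{n(n-3)/2}$$
such matrices, so their total probability is $4^{-n}2^{-N}$. This completes the proof.
\end{proof}

\begin{myrem}
Suppose that \eqref{Eq_condition} is assumed only for $i\ne j$. Then Theorem \ref{Theo_main1} holds with $(\gamma+\eta)^n$ in place of $(\gamma+\eta)^{2n}$. Two changes are needed in Section 4. We take $w_{-1}=1$. For $\sigma=1$, we condition on the diagonal of $F$ before applying Lemma \ref{Lem_Odl}, which loses a factor at most $\gamma^{-n}$ in \eqref{Eq_fixedT} and in Lemma \ref{Lem_small}. In particular, among the loopless digraphs on $[n]$ whose adjacency matrix is normal, all but an exponentially small proportion are undirected graphs.
\end{myrem}

\end{document}
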